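# Worst-Case Optimal Online Covering and Packing of the Unit Cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine two critical volumes of the $d$-dimensional unit cube for pieces that arrive one at a time and must be placed irrevocably. For every $d\ge 4$, any sequence of axis-parallel cubes of total volume at least $2^d-1$ can cover the unit cube online; the best previous bound was $2^d+\frac53(1+2^{-d})$. For every sufficiently large $d$, any sequence of boxes with edges at most $1$ and total volume at most $2^{1-d}$ can be packed online into the unit cube; the best previous bound was of order $3^{-d}$. Both values are tight, even if all pieces are known in advance. The proofs combine explicit placements for a few large pieces with more efficient routines for pieces of bounded size, and need no computer assistance.

## 1 Introduction

How much material is needed to cover a cube, if each piece must be placed before the next one is revealed? How much can be packed into a cube under the same restriction? Questions of this kind arise whenever space is allocated to requests that cannot be foreseen.

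Even with full information, a few pieces of awkward size waste most of the volume. The unit cube in $\mathbb R^d$ cannot be covered by $2^d-1$ slightly smaller translates, and it cannot hold two cubes of side slightly above $1/2$. An online algorithm has a further difficulty: it must put small pieces to good use while remaining ready for these large ones. One might expect this to make the critical volumes worse. We show that it does not, for covering in all dimensions $d\ge4$ and for packing boxes in all high dimensions.

### 1.1 Related Work

Meir and Moser [14] proved that cubes of total volume $2^d-1$ can always cover the unit cube by translation; A. Bezdek and K. Bezdek [1] found this independently. Kuperberg [11] introduced the online problem and showed that $4^d$ suffices. Januszewski and Lassak [6] reduced this to $(1+o(1))2^d$. Januszewski, Lassak, Rote and Woeginger [8] obtained a bound below $2^d+3$, and Lassak [13] improved it to $2^d+\frac53(1+2^{-d})$. In the plane, Januszewski [5] showed that $4$ suffices. To our knowledge, the exact online value was not known for any $d\ge2$.

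For packing cubes, the critical volume is $2^{1-d}$ [14]. It can be attained online for $d\ge5$ by a result of Januszewski and Lassak [7], and for $d=4$ by a result of Januszewski and Zielonka [9].

Much less is known for boxes with edges at most $1$, which are the basic case of the potato-sack problem from the Scottish Book. The offline value in the plane is $1/2$ [4]. In general dimension, Januszewski and Zielonka [10] improved a bound of Lassak [12] and packed volume $(3-2\sqrt2)3^{-d}$ online. The survey by G. Fejes Tóth [2] lists as open whether the online and offline critical volumes for boxes both equal $2^{1-d}$.

Our starting point is the work of Fekete, Gupta, Keldenich, Scheffer and Shah [3] on covering rectangles by disks. Their worst cases consist of very few large disks. They prove a strictly better covering coefficient for disks of bounded size, combine it with explicit placements of the largest disks, and analyze the neighborhoods of the worst cases separately. We carry this plan over to a setting in which the input cannot be sorted.

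We also use several classical tools.

- The reduction from cubes to segments goes back to Kuperberg [11].
- Our rule for placing segments is a variant of the *method of the $n$-th segment* [8].
- Interleaving grids of sides $2^{-k}$ and $2^{-k}/3$, and sending large cubes to vertices, are familiar from online cube packing [7].
- Our halving routine is a version of Knowlton's buddy allocator [15].

### 1.2 Our Contribution

We show that the online critical covering volume is exactly $2^d-1$ for all $d\ge4$. The dimensions $2$ and $3$ remain open.

We also show that the critical packing volume for boxes is exactly $2^{1-d}$, online and offline, for all $d\ge d_0$. This closes an exponential gap and answers the question from [2] in all but finitely many dimensions. Our constant $d_0$ is very large. For every $d$, we give an algorithm that packs volume $2^{-d-12}$, which improves on [10] for $d\ge17$.

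## 2 Preliminaries

The container is $Q=[0,1]^d$. All pieces are closed and are placed parallel to the axes. A *box* has edge lengths in $(0,1]$, and the algorithm chooses which edge goes along which axis. Without this freedom, two arbitrarily thin plates could block each other. In a packing, the pieces lie in $Q$ and have disjoint interiors.

An algorithm is *online* if the position of each piece depends only on that piece and the earlier ones. Sequences may be finite or infinite. An online covering must be complete after finitely many pieces.

For an integer $q\ge2$, a *cell* is an interval $[iq^{-k},(i+1)q^{-k})$ with integers $i,k\ge0$. Any two cells are nested or disjoint. A *segment* has length $q^{-k}$ for some $k\ge0$ and must be placed on a cell of that length. At any time, the *front* $b$ is the smallest point of $[0,\infty)$ not covered by a segment.

## 3 High-Level Description

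Our main results are the following two theorems.

**Theorem 1.** *Let $d\ge4$.*

1. *For any $0<V<2^d-1$, there is a set of cubes of total volume $V$ that cannot cover $Q$.*
2. *There is an online algorithm that covers $Q$ with any sequence of cubes of total volume at least $2^d-1$.*

**Theorem 2.** *There is a constant $d_0$ such that the following hold.*

1. *For any $d$ and any $2^{1-d}<V\le2$, there are two boxes of total volume $V$ that cannot be packed into $Q$.*
2. *For $d\ge d_0$, there is an online algorithm that packs any sequence of boxes of total volume at most $2^{1-d}$ into $Q$.*
3. *For every $d$, there is such an algorithm for total volume at most $2^{-d-12}$.*

### 3.1 Proof Components

The first component is the pair of classical worst cases, which gives part (1) of both theorems.

**Lemma 3.** *No $2^d-1$ cubes of side less than $1$ cover $Q$. No two cubes of side greater than $1/2$ can be packed into $Q$.*

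*Proof.* A cube of side less than $1$ contains at most one vertex of $Q$. A cube of side greater than $1/2$ inside $Q$ contains the center of $Q$ in its interior. ∎

For covering, we need a bound that holds at every moment, because large cubes may shrink the remaining target at any time.

**Lemma 4.** *Let $q\ge16$. Segments can be placed online so that, at all times, the greatest length $L$ received so far satisfies $L\le b$, and the total length received is at most $1.405\,b+4.27\,L$.*

For packing, the corresponding tool is the following. A *shape* is an axis-parallel box up to translation.

**Lemma 5.** *Consider a rooted tree of shapes in which two boxes of any non-root shape tile a box of the parent shape. Let $W$ be the sum of the volumes of the non-root shapes, and let $Q'$ be a container tiled by boxes of the root shape. Boxes with shapes from the tree can be packed online into $Q'$ so that a box is refused only if the volume already packed is at least $\operatorname{vol}(Q')-W$.*

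From this we derive a size-bounded lemma, which leaves a corner region of $Q$ empty. Given constants $K$ and $\gamma$, let

$$\eta=\frac\gamma d,\qquad h=\frac{1+\eta}2,\qquad t=\frac{1-\eta}2,\qquad Z=[0,h]^{K+1}\times[0,1]^{d-K-1}.$$

**Lemma 6.** *There are constants $K\in\mathbb N$ and $\gamma\ge1$ such that the following holds for all sufficiently large $d$. Any sequence of boxes of total volume at most $2^{1-d}$, each with an edge of length at most $t$, can be packed online into $Q$ without meeting the interior of $Z$.*

The corner region takes the boxes that resemble the worst case.

**Lemma 7.** *Fix $K\in\mathbb N$ and $\gamma\ge1$, and let $d$ be sufficiently large. Any sequence of boxes of total volume at most $2^{1-d}$, with all edges longer than $t$, can be packed online into $Z$.*

Lemmas 6 and 7 together prove Theorem 2(2): each arriving box is passed to the algorithm that applies to it.

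### 3.2 Proof Overview

**Covering.** Rounding a cube down to a dyadic cube can waste a factor of $2^d$. With two interleaved grids, the factors are only $(3/2)^d$ and $(4/3)^d$. For $d\ge4$, this is cheap enough to let each grid work on its own. Large cubes occupy the vertices of $Q$ in one order, while both grids advance in the opposite order. When only one or two vertices are left, we use the actual sizes of the large cubes.

**Packing.** Rounding up can waste a factor of $2^d$ only if most edges lie just above powers of two. Such edges leave room beside them. We turn this room into a constant number of disjoint *channels*, each of which takes a constant share of the input. Only a bounded number of boxes fit into no channel. They are almost cubes of side $1/2$, and we put them into distinct corners of $Z$.

## 4 Proof Structure

We prove Lemma 4 and Theorem 1 first, and then turn to packing.

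### 4.1 Proof of Lemma 4

Suppose that a segment of length $\ell$ arrives. If $b<\ell$, we place it on $[0,\ell)$ and call it *initial*. This guarantees $L\le b$.

Otherwise, let $I_0$ be the cell of length $\ell$ containing $b$, and let $I_1,I_2,I_3$ be the next three cells of that length. We place the segment on the last of these four cells that is not completely covered. It is *closing* if this cell is $I_0$, and *forward* otherwise. Note that no segment is placed on a completely covered cell.

**Initial and closing segments.** There is at most one initial segment of each length, so their total length is at most $Lq/(q-1)$. A closing segment of length $\ell$ advances the front by more than $3\ell$. Hence the closing segments have total length at most $b/3$.

**Pending segments.** A forward segment is *pending* while it lies to the right of $b$, and *passed* afterwards. The front never moves left, so a pending segment occupies one of the three cells of its length that follow the cell containing $b$. There are thus at most three pending segments of each length. Their total length is at most $3Lq/(q-1)$.

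**Passed segments.** The passed segments that are maximal under inclusion are disjoint and have total length at most $b$. Call such a segment $P$, of length $\ell$, *crowded* if it contains other forward segments.

These other segments are shorter than $P$, were placed before $P$, and were pending when $P$ was placed. Their total length is therefore at most $3\ell/(q-1)$. Moreover, each of them started within distance $3\ell/q<\ell$ of the front at that time. So $P$ was placed on $I_1$, and $I_2,I_3$ were already covered.

It follows that the front stays in the cell just before $P$ until it passes $P$, and that it then jumps by more than $3\ell$. In particular, crowded segments passed in the same jump have distinct lengths. Their total length is at most $\frac{q}{3(q-1)}$ times the length of the jump. Summing over all jumps, the non-maximal passed segments have total length at most

$$\frac3{q-1}\cdot\frac{q\,b}{3(q-1)}=\frac{q\,b}{(q-1)^2}.$$

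Altogether, the total length is at most

$$\Big(\frac43+\frac q{(q-1)^2}\Big)b+\frac{4q}{q-1}L\le1.405\,b+4.27\,L.\qquad∎$$

### 4.2 Covering — Proof of Theorem 1

A cube of side at least $1$ covers $Q$ on its own, so assume that all sides are smaller. Let $q=2^d\ge16$.

Number the vertices of $Q$ as $v_0,\dots,v_{2^d-1}$. The coordinates of $v_i$ are the binary digits of $i$, with the least significant digit first. Let $H_i\subset Q$ be the cube of side $1/2$ at $v_i$.

#### 4.2.1 The Routines

An arriving cube of side $s$ is handled by exactly one of four routines.

**(C-1) Large cubes, $s\ge2/3$.** These are placed inside $Q$ at the vertices $v_{2^d-1},v_{2^d-2},\dots,v_0$, in this order.

**(C-2) Medium cubes, $1/2\le s<2/3$.** These are placed to cover $H_0,H_1,\dots$, in this order.

**(C-3) Grid A.** This routine takes cubes with $g\le s<3g/2$ for some $g\in\{\frac13,\frac16,\frac1{12},\dots\}$.

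**(C-4) Grid B.** This routine takes cubes with $g\le s<4g/3$ for some $g\in\{\frac14,\frac18,\frac1{16},\dots\}$.

The last two routines work independently and in the same manner. Each divides $Q$ into *top cubes* of side $g_0=1/3$ or $g_0=1/4$, respectively, listed in an order given below. We identify the $i$-th top cube with $[i-1,i)$.

We repeatedly split every cube into $q$ subcubes, listing first the one that contains its lexicographically smallest vertex. This identifies subcubes of side $g_02^{-k}$ with cells of length $q^{-k}$ and preserves inclusion.

An arriving cube with $g=g_02^{-k}$ is treated as a segment of length $q^{-k}$. It is placed to cover the subcube chosen by Lemma 4, or placed arbitrarily if the chosen cell lies beyond the list. Its volume is less than $2^{-d}q^{-k}$ in Grid A and less than $3^{-d}q^{-k}$ in Grid B.

Let $V_A$ and $V_B$ be the volumes received by the two grids. If one of the first $N$ top cubes of the respective grid is not completely covered, then its front satisfies $b<N$. Since $L\le1$, Lemma 4 gives, respectively,

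$$V_A\le2^{-d}(1.405N+4.27),\qquad V_B\le3^{-d}(1.405N+4.27).\tag{1}$$

**The order in Grid A.** A top cube has position $a\in\{0,1,2\}^d$. Give it the label $i$ for which $v_i$ has ones exactly where $a$ is nonzero. A large cube at $v_i$ contains every top cube with label $i$.

We list the top cubes by increasing label. The number of top cubes with label less than $j$ is

$$f(j)=\sum_{i<j}2^{\operatorname{ones}(i)},$$

where $\operatorname{ones}(i)$ counts the ones in the binary expansion of $i$. We have

$$f(j)\le(3/2)^d\,j\qquad\text{for }1\le j\le2^d.\tag{2}$$

This follows by induction on $d$, starting from $f(1)=1$. For $2^{d-1}<j\le2^d$,

$$f(j)=3^{d-1}+2f(j-2^{d-1})\le(3/2)^{d-1}(2j-2^{d-1})\le(3/2)^dj.$$

**The order in Grid B.** We first list the four top cubes along the edge $v_0v_1$, starting at the origin. Then come the remaining top cubes of $H_0$, of $H_1$, of $H_2$, and so on. Thus $H_0$ lies within the first $2^d+2$ top cubes. For $j\ge2$, the union $H_0\cup\dots\cup H_{j-1}$ consists of the first $2^dj$ top cubes.

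In both grids, the cell $[0,q^{-k})$ corresponds to the cube $[0,g_02^{-k}]^d$.

#### 4.2.2 At Least Three Free Vertices

Consider a moment at which some point $x\in Q$ is uncovered. Let $v_0,\dots,v_{j-1}$ be the vertices without a large cube; clearly $j\ge1$.

Let $\Delta=\sum(1-s^d)$, summed over the large cubes, and let $R$ be the total volume of all other cubes. The volume received so far is $2^d-j-\Delta+R$. We must therefore show that

$$R<j-1+\Delta.\tag{3}$$

The point $x$ lies in $H_0\cup\dots\cup H_{j-1}$, so at most $j-1$ medium cubes have arrived. It also lies in one of the first $f(j)$ top cubes of Grid A. For $j\ge2$, we obtain from (1) and $d\ge4$ that

$$\begin{aligned}R&\le(2/3)^d(j-1)+3^{-d}(1.405\cdot2^dj+4.27)+2^{-d}(1.405f(j)+4.27)\\&\le0.476\,j+0.123+1.405\cdot2^{-d}f(j).\end{aligned}\tag{4}$$

For $j\ge15$, inequality (2) gives $R\le0.921j+0.123<j-1$.

For $3\le j\le14$, we use $1.405\cdot2^{-d}\le0.088$. The resulting bounds are all less than $j-1$:

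| $j$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $f(j)$ | 5 | 9 | 11 | 15 | 19 | 27 | 29 | 33 | 37 | 45 | 49 | 57 |
| $R\le$ | 1.991 | 2.82 | 3.48 | 4.30 | 5.13 | 6.31 | 6.96 | 7.79 | 8.62 | 9.80 | 10.63 | 11.81 |

#### 4.2.3 Two Free Vertices

Let $j=2$. If some large cube has side less than $3/4$, then $\Delta>1-(3/4)^4>0.68$. Since (4) gives $R\le1.34$, inequality (3) holds.

Otherwise, all large cubes have side at least $3/4$. Suppose that $x_i\ge1/4$ for some $i\ge2$. Take the vertex with $i$-th coordinate $1$ that is nearest to $x$ in all other coordinates. It carries a large cube, and this cube contains $x$, a contradiction.

Hence $x$ lies in one of the first four top cubes of Grid B. By (1),

$$R\le\frac{16}{81}+\frac{4\cdot1.405+4.27}{81}+\frac{3\cdot1.405+4.27}{16}<0.86,$$

which gives (3).

#### 4.2.4 One Free Vertex

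Let $j=1$, and let $1-\varepsilon$ be the smallest side of a large cube, so that $0<\varepsilon\le1/3$. By concavity,

$$\Delta\ge1-(1-\varepsilon)^4\ge2.4\,\varepsilon.$$

The argument of the previous case shows that $x\in[0,\varepsilon]^d$. No medium cube has arrived.

In Grid A, let $g$ be the smallest side of a grid cube with $g\ge\varepsilon$. Then $g\le1/3$ and $g<2\varepsilon$. Let $[0,\ell)$ be the cell of $[0,g]^d$. This cube is not covered, so $L\le b<\ell$, and hence $L\le\ell/16$. By Lemma 4, the total segment length is at most $1.672\,\ell$. Therefore

$$V_A\le1.672\,(3g/2)^d\le1.672\cdot\tfrac18\cdot3\varepsilon<0.63\,\varepsilon.$$

If $\varepsilon\le1/4$, the same argument in Grid B gives

$$V_B\le1.672\,(4g/3)^d\le1.672\cdot\tfrac1{27}\cdot\tfrac83\varepsilon<0.17\,\varepsilon.$$

If $\varepsilon>1/4$, then (1) with $N=2^d+2$ gives $V_B\le0.365<1.46\,\varepsilon$.

In both cases, $R\le2.1\,\varepsilon<\Delta$, which is (3).

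#### 4.2.5 Concluding the Proof

Suppose that $Q$ is not covered after any finite number of steps. Then fewer than $2^d$ large cubes ever arrive, so from some point on the set of large cubes is fixed. From then on, the estimates above give (3) with a positive margin that does not depend on time. Hence the whole sequence has volume less than $2^d-1$. ∎

### 4.3 Proof of Lemma 5 and Theorem 2(3)

*Proof of Lemma 5.* We maintain a tiling of $Q'$ by used and free boxes. Initially it consists of free boxes of the root shape.

To obtain a box of a given shape, we take a free one if possible. Otherwise, we recursively obtain a box of the parent shape, halve it, take one half, and leave the other half free. If the recursion reaches the root and no root box is free, we refuse the request and change nothing.

A free box of a non-root shape is created only when none exists. So there is at most one free box of each such shape. At a refusal, the free volume is therefore at most $W$. ∎

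We apply Lemma 5 to the following trees. Divide the coordinates into consecutive *blocks*. A *type* is a vector $k$ of $d$ nonnegative integers that is non-increasing within each block. Its *depth* is $|k|=\sum k_i$.

Relative to a reference box, the shape of type $k$ is obtained by scaling the $i$-th edge by $2^{-k_i}$. The *parent* of $k\ne0$ is obtained by decreasing its last nonzero entry by one. It is again a type, and its shape is tiled by two boxes of type $k$.

Within one block, a type is an integer partition. By Euler's product formula, each block contributes to $\sum_k2^{-|k|}$ a factor of at most

$$P=\prod_{i\ge1}(1-2^{-i})^{-1}<3.463.$$

A block consisting of one coordinate contributes the factor $2$.

*Proof of Theorem 2(3).* Round the edges of each box up to powers of two, $2^{-k_1}\le\dots\le2^{-k_d}$. The total rounded volume is less than $2^{-12}$. Thus each box has $|k|\ge13$, which forces $k_1\ge4$ or $k_5\ge1$. Cut $Q$ into two halves along the first coordinate.

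The first half receives the boxes with $k_1\ge4$. It is tiled by $8$ root boxes with exponents $r=(4,0,\dots,0)$. Relative to this root, $k-r$ is a type for the blocks $\{1\}$ and $\{2,\dots,d\}$. So $W$ is at most $2P-1<6$ root volumes.

The second half receives the remaining boxes, which exist only if $d\ge5$. It is tiled by $16$ root boxes with exponents $r=(1,1,1,1,1,0,\dots,0)$. Here $k-r$ is a type for the blocks $\{1,\dots,5\}$ and $\{6,\dots,d\}$. So $W$ is at most $P^2-1<11$ root volumes.

By Lemma 5, a refusal in either half would require packed volume at least $1/8$. ∎

### 4.4 Size-Bounded Packing — Proof of Lemma 6

#### 4.4.1 Constants and Channels

We use types with at most three blocks, the first of which is $\{1\}$. Let $p_3(m)$ be the number of triples of partitions of total size $m$. There are at most $p_3(m)$ types of depth $m$, and $\sum_mp_3(m)2^{-m}=P^3$ is finite.

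Choose $D\ge1$ with $\sum_{m>D}p_3(m)2^{-m}<1/2$, and set

$$K=10+\sum_{m\le D}p_3(m),\qquad C=2^{K(D+1)+1},\qquad\gamma=\ln(2C).$$

None of these depends on $d$. For sufficiently large $d$, we have

$$t\ge2/5\qquad\text{and}\qquad(1+\eta)^{d-2K}\ge C.$$

Call the first $K+1$ coordinates *gates*. The *channels* are $Q_1=[h,1]\times[0,1]^{d-1}$ and, for $2\le c\le K+1$,

$$Q_c=\{x\in Q:\ x_c\ge h,\ \ x_i\le h\text{ for all gates }i\ne c\}.$$

The channels and $Z$ have pairwise disjoint interiors. Channel $Q_c$ has length $t$ in its *own gate* $c$.

The channels $Q_2,\dots,Q_{K+1}$ are congruent. In each of them, the three blocks are the own gate, the other $K$ gates, and the remaining coordinates, in this order. In $Q_1$, the blocks are the own gate and all other coordinates.

#### 4.4.2 Rounding

Suppose that an edge of length $e$ is assigned to a direction in which the channel has length $u\ge e$. We round it up to the smallest length $2^{-k}u$ with $k\ge0$. Its *relative length* $2^{-k}$ is less than $2e/u$. In particular, the relative length is less than

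- $5e$ in the own gate,
- $4e$ in a direction of length $h$,
- $2e$ in a direction of length $1$.

We always assign a smallest edge to the own gate and sort the edges within each block. The exponents then form a type $k$ relative to the channel. The *load* of the box is $2^{-|k|}$, the product of its relative lengths.

The *root* of $k$ is its ancestor of depth $D$ if $|k|>D$, and $k$ itself otherwise. There are at most $K-10$ possible roots. Lemma 5 and the choice of $D$ give the following.

> $(*)$ A channel that receives only boxes with one fixed root refuses a box only if its load already exceeds $1/2$.

Call an edge *short* if its length is at most $h$. Every box is handled by one of two routines.

#### 4.4.3 Boxes with Few Short Edges

**(P-1)** A box $B$ with at most $K$ short edges is placed in $Q_1$.

Let $a$ be its smallest edge. Its $d-K$ longest edges exceed $h$, so

$$2\ge2^d\operatorname{vol}(B)\ge(2a)^K(1+\eta)^{d-K}\ge(2a)^KC.$$

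This gives $a\le2^{-D-2}\le2^{-D}t$. Hence all these boxes have the same root $(D,0,\dots,0)$.

Each of the $d-K$ longest edges $e$ has relative length $1<2e/(1+\eta)$. The load of $B$ is therefore at most $5\cdot2^{d-1}\operatorname{vol}(B)/C$. The total load is at most $5/C<1/2$, so by $(*)$ no box is refused.

#### 4.4.4 Boxes with Many Short Edges

**(P-2)** A box $B$ with at least $K+1$ short edges is placed in one of $Q_2,\dots,Q_{K+1}$.

Its smallest edge is at most $t$ and goes to the own gate. We claim that the other edges can be assigned so that

$$\operatorname{load}(B)\le5\cdot2^{d-1}\operatorname{vol}(B).\tag{5}$$

Call an edge $e$ *critical* if $2^{-i}<e\le(1+\eta)2^{-i}$ for some integer $i\ge1$. A critical edge satisfies $e\le2^{1-i}h$. It is therefore short, and in a direction of length $h$ its relative length is at most $2^{1-i}<2e$. A non-critical edge in a direction of length $1$ has relative length less than $2e/(1+\eta)$.

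If at least $K$ of the other $d-1$ edges are critical, we assign $K$ of them to the other gates. Then each of these $d-1$ edges $e$ has relative length less than $2e$, and (5) follows.

Otherwise, we assign any $K$ short edges to the other gates. At least $d-2K$ non-critical edges remain for the directions of length $1$. The load is then at most

$$5\cdot2^{d-1}\operatorname{vol}(B)\cdot2^K(1+\eta)^{-(d-2K)},$$

and (5) follows from $C\ge2^K$.

We keep at most one open channel for each root. When a channel refuses a box, we close it and open a new one for that root; an empty channel accepts the box.

By (5), the total load is at most $5$. By $(*)$, at most nine channels are ever closed. At most $K-10$ channels are open at any time, so the $K$ available channels suffice. ∎

### 4.5 Near the Worst Case — Proof of Lemma 7

For a box $B$, write $w(B)=2^d\operatorname{vol}(B)$. These weights sum to at most $2$. All edges exceed $t$, so for large $d$ we have

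$$w(B)\ge(1-\eta)^d\ge e^{-2\gamma}.$$

Hence at most $2e^{2\gamma}$ boxes arrive. Fix an integer $m$ with $2^m\ge2e^{2\gamma}+2$, and let $n=m+K$.

**Bounding the smallest edges.** Let $a^*(B)$ be the $(n+1)$-st smallest edge of $B$. Then $w(B)\ge(1-\eta)^n(2a^*(B))^{d-n}$. Since $n$ and $\gamma$ are constants and $e^{-2\gamma}\le w(B)\le2$, this gives

$$2a^*(B)\le1+\frac{\ln w(B)}d+O(d^{-2}),\tag{6}$$

uniformly in $B$. As $\ln2<1\le\gamma$, we have $a^*(B)\le h$ for large $d$.

**The placement.** Choose $m$ coordinates that are not gates and call them *corner coordinates*. Assign the $m$ smallest edges of $B$ to them, with the very smallest in the first one. Assign the next $K+1$ edges to the gates, and the rest arbitrarily.

Each box receives its own word in $\{0,1\}^m$. In the $i$-th corner coordinate, the box touches the facet of $Q$ at $0$ or at $1$, according to the $i$-th letter. In all other coordinates, it starts at $0$. Since $a^*(B)\le h$, the box lies in $Z$.

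Call $B$ *heavy* if $w(B)>2/3$. There are at most two heavy boxes. We reserve the words $00\ldots0$ and $10\ldots0$ for them, and give every other box any unused, unreserved word.

**Disjointness.** Let $B,B'$ be two boxes with weights $w,w'$, so $w+w'\le2$.

If both are heavy, they touch opposite facets in the first corner coordinate, along their smallest edges. A smallest edge is at most the geometric mean of all edges. By concavity, the two edges have total length at most

$$\frac{w^{1/d}+w'^{\,1/d}}2\le\Big(\frac{w+w'}2\Big)^{1/d}\le1.$$

Otherwise, $\min(w,w')\le2/3$, and thus $ww'\le8/9$. The boxes touch opposite facets in some corner coordinate. By (6), their edges in this coordinate have total length at most

$$a^*(B)+a^*(B')\le1+\frac{\ln(8/9)}{2d}+O(d^{-2})<1$$

for large $d$. In both cases the interiors are disjoint. This proves Lemma 7 and completes the proof of Theorem 2. ∎

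## 5 Conclusion

We have shown that online arrival costs nothing in the worst case, both for covering the unit cube by cubes when $d\ge4$ and for packing it with boxes when $d$ is large. Several questions remain.

For covering, our method does not reach $d=2$ or $d=3$. In dimension three, rounding in two independent grids can already consume volume $(3/2)^3+(4/3)^3\approx5.75$ of the available $7$. This leaves too little for the other losses, so the grids would have to cooperate.

For packing, we have not tried to minimize $d_0$. It would be interesting to decide whether volume $2^{1-d}$ can be packed offline in every dimension, starting with volume $1/4$ in dimension three.

Finally, one may ask whether $2^d-1$ is also the online critical volume for covering by boxes rather than cubes.
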